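\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{answer}[theorem]{Answer}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conventions}[theorem]{Conventions}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}
\title{The only global field with a chromatic homotopy theory is $\mathbb{Q}$}
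\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $A$ be the ring of integers of a global field. We consider all realizations of the Hopf algebroid of formal $A$-modules by $E_\infty$-rings, without requiring the formal module to be the one that comes from a complex orientation. Such realizations exist for every $A$. We prove that, over a number field, the only one satisfying Nishida's nilpotence theorem is the sphere spectrum, and that over a function field none satisfies the Hopkins--Ravenel prenilpotence theorem. In particular the sphere spectrum is characterized by the moduli stack of formal groups together with Nishida's theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

This paper decides which global fields have a chromatic homotopy theory. For a commutative ring $A$, one-dimensional formal $A$-modules and their strict isomorphisms are classified by a graded Hopf algebroid $(L^A,L^AB)$, which presents a stack $\M_A$. For $A=\Z$ this is $(MU_*,MU_*MU)$. When $A$ is the ring of integers of another global field, $\M_A$ still has the features on which chromatic homotopy theory is built: a height filtration at each prime, Lubin--Tate deformation rings, and stabilizer groups made of units in division algebras. Ravenel \cite{Rav84} began the computation of its cohomology and asked whether this is the Adams--Novikov $E_2$-term of an ``algebraic extension of the sphere spectrum.'' Behind that question is a larger one: whether there is a whole stable homotopy theory that is related to $\M_A$ as spectra are related to $\M_\Z$.

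\begin{definition}\label{def:real}
A {\em realization} of $\M_A$ is a map $R\to M$ of connective $E_\infty$-rings which is an isomorphism on $\pi_0$, together with an isomorphism of graded Hopf algebroids
\[(\pi_*M,\pi_*(M\otimes_RM))\cong (L^A,L^AB).\]
\end{definition}

Here $R$ plays the part of the sphere, $M$ that of complex bordism, and $R$-modules that of spectra. Realizations exist for every $A$ (Example~\ref{ex:alg}), so the issue is whether they obey the theorems that make chromatic homotopy theory work.

We single out two such theorems. If $\p$ is a maximal ideal of $A$, then $R_\p\to M_\p$ is a realization of $\M_{A_\p}$, because $(L^A,L^AB)$ commutes with localization \cite{Haz,SalStr}. If $A$ is a discrete valuation ring with finite residue field, then $L^A$ contains the usual classes $v_h$. Following Bousfield \cite{Bou}, we then call $R$ {\em prenilpotent at height $h$} if there is a map of $R$-modules $R\to X$ which becomes an equivalence after applying $v_h^{-1}M\otimes_R-$, and whose target lies in the thick subcategory generated by the $v_h^{-1}M$-modules.

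\begin{question}\label{q:main}
Let $A$ be a ring of integers in a global field. Which realizations of $\M_A$ have the following properties?
\begin{description}
\item[Nilpotence] Every element of positive degree in $\pi_*R$ is nilpotent.
\item[Prenilpotence] $R_\p$ is prenilpotent at height $h$, for all $\p$ and all $h\geq 1$.
\end{description}
\end{question}

The realization $\Sph\to MU$ has both. The first is Nishida's theorem \cite{Nis}, the most basic case of the nilpotence theorem \cite{DHS}. The second is the Hopkins--Ravenel smash product theorem in its strong form \cite[Chapter 8]{Rav92}.

Earlier work on Ravenel's question concerns the case in which the formal $A$-module lives on the formal group of a complex orientation. Pearlman \cite{Pea} realized the $A$-typical classifying ring as a $BP$-module spectrum in the totally ramified case. Lawson \cite{Law} ruled out an algebraic sphere for $A=\Z[i]$. He also showed that the forgetful map $(L^\Z,L^\Z B)\to(L^A,L^AB)$ is not realized by $E_\infty$-rings when $A$ is the ring of integers in a nontrivial extension of $\Q_p$. Salch \cite{Sal} gives a negative answer to the question of whether $L^A$ is the complex bordism of a spectrum.\footnote{No result of \cite{Sal} is used here. One of them needs correction. If $A$ is totally ramified of degree $d>1$ over $\Z_p$, a spectrum whose $BP$-homology is a $V^A$-module need not be $K(d)$-acyclic: take a height $d$ Morava $K$-theory whose formal group carries an action of $A$.} Definition~\ref{def:real} assumes no relation between the formal $A$-module and complex orientations, so these results leave Question~\ref{q:main} open. The question has content even for $A=\Z$. There, the moduli stack of oriented formal groups \cite{Gre} solves the existence part of Goerss's realization problem \cite{Goe}, and we are asking about uniqueness.

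\begin{answer}
Only the sphere.
\end{answer}

More precisely, Theorems~\ref{thm:number} and~\ref{thm:function} give the following.

\begin{conclusion}
Let $K$ be a number field, let $A=\mathcal{O}_K[1/N]$, and let $R\to M$ be a realization of $\M_A$. If it has either property in Question~\ref{q:main}, then $K=\Q$ and $\Sph[1/N]\to R$ is an equivalence. If $A$ is the coordinate ring of a smooth affine curve over a finite field, then no realization of $\M_A$ is prenilpotent at height one at any prime.
\end{conclusion}

The proof for number fields works one unramified prime at a time, and there a single element decides everything: either $R$ is the sphere at that prime, or the analogue of $\beta_1$ in $\pi_*R$ is not nilpotent. The two cases are separated by the image of $\alpha_1\in\pi_{2p-3}\Sph$. If this image is nonzero, then $R$ is the sphere (Theorem~\ref{thm:alpha}). If it is zero, we restrict to a cyclic group of order $p$ acting on a Lubin--Tate algebra over $R$, and we show that the Tate spectral sequence cannot kill $\beta_1$. There are three reasons. Norm classes survive because the multiplication is $E_\infty$. The periodicity class of Tate cohomology survives because a nullhomotopy of $\alpha_1$ makes the Tate construction of $R$ periodic (Lemma~\ref{lem:period}). Finally, one class of odd degree survives because $R$ is connective.

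Several ingredients have classical sources. Detection of $\beta_1$ on a cyclic subgroup of a stabilizer group is due to Ravenel \cite{Rav78}. For $A=\Z_p$, Lemma~\ref{lem:tate} is part of a computation of Hopkins and Miller \cite{Nav}. The use of norms as permanent cycles is from \cite{HHR}, and the exclusion of ramification by a power operation is Lawson's idea \cite{Law}. Schwede's rigidity theorem \cite{Sch} also turns on the nonvanishing of $\alpha_1$, but it starts from the entire homotopy category, whereas we start from a Hopf algebroid. The standard facts that we need about the Tate construction are collected in an appendix.

\begin{remark}
Theorem~\ref{thm:local} is the local form of the result. It covers local fields which are unramified over $\Q_p$, those which contain a primitive $p$th root of unity (in particular all $2$-adic fields), and those of positive characteristic. We do not settle the remaining ramified extensions of $\Q_p$ for odd $p$. In positive characteristic we do not decide whether nilpotence alone can hold. We use throughout that both $R$ and $M$ are $E_\infty$.
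\end{remark}

\begin{conventions}
\begin{enumerate}
\item The symbol $\otimes$ applied to spectra is the smash product. We write $H^{s,w}$ for $H^s(\M_A;\omega^{\otimes w})=\Ext^{s,2w}_{L^AB}(L^A,L^A)$.
\item Group actions are Borel actions, and profinite groups act on spectra as discrete groups.
\item We fix generators $\sigma\in C_p$ and $z\in H^2(C_p;\Z)$, and we write $N(x)=\prod_{i=0}^{p-1}\sigma^ix$. At $p=2$, $\alpha_1$ means $\eta$.
\item In Sections~\ref{sec:low}--\ref{sec:charp}, $A$ is a discrete valuation ring with uniformizer $\varpi$, completion $\hat A$, and residue field $k=\F_q$ of characteristic $p$, and $R\to M$ is a realization of $\M_A$.
\end{enumerate}
\end{conventions}

\section{Realizations in low degrees.}\label{sec:low}

We first recall the algebra, and then we produce the two elements of $\pi_*R$ that the rest of the paper uses.

\begin{theorem}\label{thm:algebra}{\bf (Drinfeld, Hazewinkel, Ravenel.)}
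The Hopf algebroid $(L^A,L^AB)$ has a retract $(V^A,V^AT)$ which presents the same stack, where
\[V^A=A[v_1,v_2,\dots],\qquad V^AT=V^A[t_1,t_2,\dots],\qquad |v_n|=|t_n|=2(q^n-1).\]
The ring $L^A$ is polynomial over $V^A$, and $L^AB$ is polynomial over $L^A$, with finitely many generators in each degree. Put $v_0=\varpi$. The ideals $I_n=(v_0,\dots,v_{n-1})$ are invariant, $t_1$ is primitive, and
\begin{align}
\eta_R(v_1)&=v_1+\varpi t_1,\label{eq:v1}\\
\eta_R(v_n)&\equiv v_n+v_{n-1}t_1^{q^{n-1}}-v_{n-1}^qt_1\mod I_{n-1}\qquad(n\geq2),\label{eq:vn}\\
\eta_R(v_n)&\equiv v_n+\varpi t_n\quad\text{modulo decomposables.}\label{eq:indec}
\end{align}
If $\varpi=p$ and $q=p$, then $(V^A,V^AT)=A\otimes(BP_*,BP_*BP)$.
\end{theorem}
\begin{proof}
See \cite{Dri}, \cite[Chapter 21]{Haz} and \cite{Rav84}.
\end{proof}

Write $M^n=M^{\otimes_R(n+1)}$. The fiber of $R\to M$ is $1$-connective, so $R\simeq\Tot M^\bullet$ and the $M$-based Adams spectral sequence converges. We also use the filtration
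\[F^wR=\Tot(\tau_{\geq2w}M^\bullet).\]
It satisfies $F^0R=R$, $\lim_wF^wR=0$ and $\pi_{2w-s}(F^wR/F^{w+1}R)=H^{s,w}$. Since $t_1$ is primitive, the cobar complex contains the cocycles $t_1$ and
\[b=\sum_{0<i<p}\frac1p\binom pi\,t_1^i\otimes t_1^{p-i},\]
with classes $[t_1]\in H^{1,q-1}$ and $[b]\in H^{2,p(q-1)}$.

\begin{lemma}\label{lem:low}
We have $\pi_iR=0$ for $0<i<2q-3$, and $\pi_{2q-3}R\cong H^{1,q-1}=k\cdot[t_1]$. The classes $[t_1]$ and $[b]$ lift to $\pi_*F^{q-1}R$ and $\pi_*F^{p(q-1)}R$, respectively.
\end{lemma}
\begin{proof}
The normalized cobar complex of $(V^A,V^AT)$ shows that $H^{s,w}=0$ unless $w=j(q-1)$ with $s\leq j$. Hence $F^wR$ is $j(2q-3)$-connective whenever $w>(j-1)(q-1)$. Together with \eqref{eq:v1}, the cases $j=1,2$ give the homotopy groups and the lift of $[t_1]$. The obstruction to lifting $[b]$ lies in $\pi_{2p(q-1)-3}F^{p(q-1)+1}R$. This group vanishes because $(p+1)(2q-3)>2p(q-1)-3$.
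\end{proof}

Choose a lift of $[b]$, and let $\beta^A\in\pi_{2p(q-1)-2}R$ be its image. For the sphere this is $\beta_1$, up to a unit, when $p$ is odd, and $\eta^2$ when $p=2$.

\begin{example}\label{ex:alg}
Here $A$ may be any commutative ring. The functor $(C_w)_{w\in\Z}\mapsto\bigoplus_w\Sigma^{2w}C_w$ on graded objects of $D(\Z)$ is symmetric monoidal \cite[Section 3.3]{Rak}. Apply it to the map from $(R\Gamma(\M_A;\omega^{\otimes w}))_w$ to $L^A$, to get a map of connective $E_\infty$-rings $R\to M$. The comodule $L^AB$ is a filtered union of iterated extensions of shifts of $L^A$, so the K\"unneth map identifies $\pi_*(M\otimes_RM)$ with $L^AB$. Thus $R\to M$ is a realization, and its Adams spectral sequence has no differentials. For $A=\Z_{(p)}$, its modules are the algebraic model studied in \cite{BH}, in which nilpotence is known to fail. Our task is to show that no choice of differentials other than that of the sphere repairs this.
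\end{example}

\section{Realizations in which $\alpha_1$ is nonzero.}\label{sec:alpha}

Call a realization {\em spherical} if $\hat A=\Z_p$ and the unit $\Sph_{(p)}\to R$ is an isomorphism on homotopy groups in positive degrees. In that case the $p$-completion of $R$ is the $p$-complete sphere. In this section we see that one homotopy group is enough to recognize such a realization.

\begin{theorem}\label{thm:alpha}
Suppose that $A$ has characteristic zero and that the image of $\alpha_1$ in $\pi_{2p-3}R$ is nonzero. Then the realization is spherical.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:low} gives $q=p$. As $M$ is even and $p$-local, there is a map of homotopy ring spectra $BP\to M$. It induces a map from the Adams--Novikov spectral sequence of $\Sph_{(p)}$ to the $M$-based Adams spectral sequence of $R$. On $E_2$-terms this is induced by the map of Hopf algebroids
\[Q\colon(BP_*,BP_*BP)\longrightarrow(L^A,L^AB)\longrightarrow(V^A,V^AT).\]
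For degree reasons, and by compatibility with the counit, $Q(t_1)=ct_1$ and $Q(v_1)=dv_1$ for some $c,d\in A$. Equation~\eqref{eq:v1} gives $d\varpi=pc$. Since $\alpha_1$ is detected by $[t_1]$, the hypothesis and Lemma~\ref{lem:low} show that $c$ is a unit.

{\em Step 1: $p$ is a uniformizer.} By Proposition~\ref{prop:frob}, $\pi_0M^{tC_p}$ is the ring of series $\sum_{i\geq0}a_iT^i$ with $a_i\in\pi_{2i}M$, modulo $[p](T)/T$. Here $[p](T)$ is the $p$-series of the chosen orientation. Map $L^A$ to $A[v_1]/(v_1^2)$ through $V^A$, and put $y=v_1T^{p-1}$. We obtain a ring map from $\pi_0M^{tC_p}$ to
\[B=A[y]/(y^2,\ p+d'y),\qquad d'=(1-p^{p-1})d.\]
Composing with the Tate-valued Frobenius of $M$ gives a ring homomorphism $\varphi\colon A\to B$. By naturality along $M\to HA$, we have $\varphi(a)\equiv a^p$ modulo $y$. Write $\varphi(\varpi)=\varpi^p+jy$.

Suppose that $p=\epsilon\varpi^e$, with $\epsilon$ a unit and $e\geq2$. In $B$ we have $py=0$ and $p^2=0$. Since $\varpi^{pe}\in p^2A$ and $\varpi^{p(e-1)}\in pA$, it follows that
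\[p=\varphi(p)=\varphi(\epsilon)\bigl(\varpi^{pe}+e\varpi^{p(e-1)}jy\bigr)=0\quad\text{in }B.\]
So $p=(a+a'y)(p+d'y)$ in $A[y]/(y^2)$ for some $a,a'\in A$. This forces $a=1$ and $d'=-a'p$. Then $p$ divides $d$, and $d\varpi=pc$ contradicts the fact that $c$ is a unit.

{\em Step 2: $Q$ is an isomorphism after tensoring with $A$.} We now have $\hat A=\Z_p$. Take $\varpi=p$, and regard $Q$ as an $A$-linear endomorphism of $(V^A,V^AT)$. Write $Q(v_n)=c_nv_n+f_n$ with $c_n\in A$ and $f_n\in A[v_1,\dots,v_{n-1}]$. We show by induction that $c_n$ is a unit; note that $c_1=c$.

Let $n\geq2$, and suppose that $c_n\in pA$. Modulo $I_{n-1}$, the element $Q(v_n)$ is then a scalar multiple of a power of $v_{n-1}$. So $(\eta_R-\eta_L)Q(v_n)\equiv0$ modulo $I_{n-1}$. On the other hand $Q(I_{n-1})\subseteq I_{n-1}$, so \eqref{eq:vn} gives
\[(\eta_R-\eta_L)Q(v_n)\equiv c_{n-1}v_{n-1}(ct_1)^{p^{n-1}}-(c_{n-1}v_{n-1})^pct_1\not\equiv0\mod I_{n-1}.\]
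This contradiction completes the induction. By \eqref{eq:indec}, $Q(t_n)\equiv c_nt_n$ modulo decomposables. Hence $Q$ is an automorphism.

In positive filtration, the Adams--Novikov $E_2$-term of $\Sph_{(p)}$ consists of finite $p$-groups, and these are unchanged by tensoring with $A$. In filtration zero, both spectral sequences are concentrated in the zero stem and support no differentials. So $\Sph_{(p)}\to R$ is an isomorphism on homotopy groups in positive degrees.
\end{proof}

\section{Lubin--Tate algebras over a realization.}\label{sec:LT}

In this section we show that every realization has its own Morava $E$-theories, with actions of the stabilizer groups. We need two known results.

Fix $h\geq1$ and put $k_h=\F_{q^h}$. Let $A_h$ be the unramified extension of $\hat A$ with residue field $k_h$. Let $\Gamma$ be the $A$-typical formal $A$-module over $k$ with $[\varpi](T)=T^{q^h}$. Its endomorphism ring over $k_h$ is the maximal order $\mathcal{O}_D$ in the central division algebra $D$ of invariant $1/h$ over the fraction field of $\hat A$. The endomorphism $T^q$ is a uniformizer of $\mathcal{O}_D$. Put $\G=\mathcal{O}_D^\times\rtimes\operatorname{Gal}(k_h/k)$.

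\begin{theorem}\label{thm:LT}{\bf (Lazard, Lubin--Tate, Drinfeld.)}
The universal deformation ring $E_0$ of $\Gamma$ over $k_h$ is a power series ring over $A_h$ in $h-1$ variables. Let $\m$ be its maximal ideal, and put $E_*=E_0[u^{\pm1}]$ with $|u|=2$. An $A$-typical coordinate gives a graded map $V^A\to E_*$, under which $v_0,\dots,v_{h-1}$ generate $\m E_*$ and $v_h$ is a unit. For every $j$, the scheme $\Spec E_0/\m^j$ is a pro-(finite \'etale) $\G$-torsor over the substack of $\M_A$ on which $I_h^j=0$ and $v_h$ is invertible.
\end{theorem}
\begin{proof}
See \cite[Sections 1 and 4]{Dri} and \cite{GH}. The last sentence combines the universal property of $E_0$ with the fact that the scheme of isomorphisms between two formal $A$-modules of exact height $h$ is pro-(finite \'etale).
\end{proof}

\begin{theorem}\label{thm:etale}{\bf (\'Etale rigidity; Lurie, Hesselholt--Pstr\k{a}gowski.)}
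Let $B$ be an $E_\infty$-ring. The functor $\pi_*$ is an equivalence from the $\infty$-category of $E_\infty$-$B$-algebras $B'$ with $\pi_*B'$ \'etale over $\pi_*B$ to the category of \'etale graded $\pi_*B$-algebras.
\end{theorem}
\begin{proof}
This is \cite[Theorem 1.10]{HP}.
\end{proof}

Below, $(-)^\wedge$ denotes completion at $I_h$ or at $\m$. These generate the same ideal whenever both are defined.

\begin{prop}\label{prop:E}
There is an $E_\infty$-$R$-algebra $E$ with an action of $\G$ and the following properties.
\begin{enumerate}
\item $\pi_*E\cong E_*$, equivariantly.
\item There are compatible equivariant maps $F^wR\to\tau_{\geq2w}E$, with trivial action on the source. For each subgroup $H\subseteq\G$, they induce the restriction maps $H^{s,w}\to H^s(H;E_{2w})$ on graded pieces.
\item $E$ is a retract of $E\otimes_RM$ as an $E$-module.
\item There is an equivariant equivalence of $M$-algebras
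\[(E\otimes_RM)^\wedge\simeq(\colim_UM_U)^\wedge.\]
Here $U$ runs over the open normal subgroups of $\G$, and $\pi_*M_U$ is a $\G/U$-Galois extension of $\pi_*(v_h^{-1}M)^\wedge$.
\end{enumerate}
\end{prop}
\begin{proof}
The $n+1$ maps $M\to M^n$ give the same ideal $I_h$ of $\pi_*M^n$, and the same class $v_h$ modulo that ideal. So the rings $\hat M^n=(v_h^{-1}M^n)^\wedge$ form a cosimplicial $E_\infty$-ring. The ideal $I_h$ is generated by a regular sequence. Hence, here and in the next paragraph, the homotopy groups of a completion are the completion of the homotopy groups.

Pull back the torsors of Theorem~\ref{thm:LT} to the graded rings $\pi_*\hat M^n/I_h^j$, divide by $U$, and take the limit over $j$. This gives a graded $\G/U$-Galois extension of $\pi_*\hat M^n$. By Theorem~\ref{thm:etale} it is the homotopy of an $\hat M^n$-algebra $M^n_U$. Mapping spaces between such algebras are discrete, so the $M^n_U$ are coherently functorial in $[n]$ and $U$ and carry an action of $\G$. Put
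\[\tilde M^n=(\colim_UM_U^n)^\wedge,\qquad E=\Tot\tilde M^\bullet,\qquad M_U=M_U^0.\]

By construction, $\pi_*\tilde M^\bullet/I_h^j$ is the Amitsur complex of the faithfully flat map
\[E_*/\m^j\longrightarrow (E_*/\m^j)\otimes_{L^A}L^AB.\]
It is therefore a resolution of $E_*/\m^j$. The transition maps in $j$ are surjective, so $\pi_*\tilde M^\bullet$ is a resolution of $E_*$. This proves (1), and it shows that $\tau_{\geq2w}E\simeq\Tot\tau_{\geq2w}\tilde M^\bullet$. The map $M^\bullet\to\tilde M^\bullet$ now gives (2), since on homotopy groups it is pullback along $\operatorname{Spf}E_0\to\M_A$.

The graded $A$-module $\pi_*(HA\otimes_RM)=A\otimes_{L^A}L^AB$ is free, even and of finite type. So $M$ is a cell $R$-module with finitely many cells in each dimension, all even, and with the unit as its only $0$-cell. Since $E$ is even, $E\otimes_RM$ is a free $E$-module with the unit as a basis element. This proves (3).

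If $M'$ is a skeleton of $M$, then $E\otimes_RM'\simeq\Tot(\tilde M^\bullet\otimes_RM')$. The same descent argument identifies its homotopy with $E_*\otimes_{L^A}\pi_*(M\otimes_RM')$. In the colimit we get $\pi_*(E\otimes_RM)=E_*\otimes_{L^A}L^AB$. The natural map $E\otimes_RM\to\tilde M^0$ induces the completion map of this ring, which proves (4).
\end{proof}

\begin{corollary}\label{cor:acyclic}
If $X$ is an $R$-module with $v_h^{-1}M\otimes_RX=0$, then $(E\otimes_RX)^\wedge=0$.
\end{corollary}
\begin{proof}
By (3) and (4), it is a retract of $(\tilde M^0\otimes_RX)^\wedge$, and $\tilde M^0$ is a $v_h^{-1}M$-module.
\end{proof}

\begin{corollary}\label{cor:tatezero}
If $R$ is prenilpotent at height $h$, then $E^{tC_p}=0$ for every subgroup $C_p\subseteq\G$ of order $p$.
\end{corollary}
\begin{proof}
Consider the exact functor $\Phi(X)=((E\otimes_RX)^\wedge)^{tC_p}$. If $X$ is a $v_h^{-1}M$-module, then $\Phi(X)$ is a module over $(\tilde M^0)^{tC_p}$. Choose $U$ with $U\cap C_p=1$. Then $\pi_0M_U$ contains an element of trace $1$ for the action of $C_p$, so $(\tilde M^0)^{tC_p}=0$ by Proposition~\ref{prop:trace}. Thus $\Phi$ vanishes on the thick subcategory generated by the $v_h^{-1}M$-modules. By Corollary~\ref{cor:acyclic} it also vanishes on $v_h^{-1}M$-acyclic modules. Hence $E^{tC_p}=\Phi(R)=0$.
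\end{proof}

\section{Failure of nilpotence in characteristic zero.}\label{sec:char0}

In this section $A$ has characteristic zero, and we are in one of two cases:
\begin{description}
\item[(U)] $\varpi=p$ and $h=p-1$.
\item[(C)] $\hat A$ contains a primitive $p$th root of unity, and $h=1$.
\end{description}
In both cases $\mathcal{O}_D^\times$ contains an element $\sigma$ of order $p$. In case (U) this is because adjoining a primitive $p$th root of unity to the center of $D$ gives an extension of degree $h$, which embeds in $D$.

The central subgroup $\mu_{q-1}\subseteq\hat A^\times$ has order prime to $p$. So $P=E^{h\mu_{q-1}}$ is a $C_p$-equivariant retract of $E$, and $P_*=\pi_*P$ is the part of $E_*$ in degrees divisible by $2(q-1)$. The maps of Proposition~\ref{prop:E}(2) factor through $\tau_{\geq2w}P$.

We will show that $P^{tC_p}\neq0$ whenever $\alpha_1$ vanishes in $R$. We begin with the $E_2$-term of the Tate spectral sequence. Only its part in even cohomological degrees is needed.

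\begin{lemma}\label{lem:tate}
There is a unit $x\in P_{2(q-1)}$ such that
\[\hat H^{\mathrm{even}}(C_p;P_*)=\bar A[N(x)^{\pm1},z^{\pm1}],\]
where $\bar A=k_h$ in case (U) and $\bar A=A/p$ in case (C). The restriction of $[t_1]$ to $\hat H^1(C_p;P_*)$ is nonzero. In case (U), the restriction of $[b]$ is a unit.
\end{lemma}
\begin{proof}
Restriction is computed by evaluating the $t_i$ on group elements. The cocycle $t_1$ has a value $t_1(\sigma)\in P_{2(q-1)}$, and $\sigma(v_n)$ is obtained from $\eta_R(v_n)$ by substituting $t_i(\sigma)$ for $t_i$.

{\em Case (C).} Take $x=v_1$. Then $P_*=\hat A[x^{\pm1}]$ and $\sigma x=\xi x$, where $\xi$ is a primitive $p$th root of unity. The group $\hat H^0(C_p;\hat Ax^j)$ is $A/p$ if $p$ divides $j$, and is zero otherwise. Also $N(x)=\pm x^p$. By \eqref{eq:v1}, $t_1(\sigma)=\varpi^{-1}(\xi-1)x$. This is nonzero in $\hat H^1(C_p;\hat Ax)=\hat Ax/(\xi-1)$.

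{\em Case (U).} Here $\sigma-1$ is a uniformizer of $D$. So the coefficient of $T^q$ in the automorphism $\sigma(T)$ of $\Gamma$ is nonzero, and $x=t_1(\sigma)$ is a unit. The cocycle condition gives $\sum_i\sigma^ix=0$. Write $\m$ also for $\m P_*$. Then $\sigma$ is $A_h$-linear and acts trivially on $P_*/\m=k_h[x^{\pm1}]$.

Put $\delta=\sigma-1$. We claim that $\delta x,\dots,\delta^hx$ generate $\m$. For $0\leq n\leq h$, put $J_n=(v_0,\dots,v_{n-1})+\m^2$. Thus $J_h=\m$, and for $n<h$ the quotient $J_{n+1}/J_n$ is free over $P_*/\m$ on $v_n$. For $n<h$ and $f\in P_*$ we have $\delta(fv_n)\equiv f\delta(v_n)$ modulo $\m^2$. Moreover $\delta v_0=0$, and \eqref{eq:v1} and \eqref{eq:vn} give
\[\delta v_n\equiv v_{n-1}x^{q^{n-1}}\mod J_{n-1}\qquad(1\leq n\leq h).\]
Hence $\delta J_{n+1}\subseteq J_n$ for $0\leq n<h$, and $\delta$ induces isomorphisms $J_{n+1}/J_n\to J_n/J_{n-1}$ for $1\leq n<h$.

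Write $v_h=x^mf$, where $m=1+q+\dots+q^{h-1}$ and $f$ is a unit of $E_0$. Since $f\in A_h+\m$, we have $\delta f\in J_{h-1}$. Therefore $\delta v_h\equiv mx^{m-1}f\,\delta x$ modulo $J_{h-1}$. It follows that $\delta x$ generates $J_h/J_{h-1}$, and the claim follows by Nakayama's lemma.

Let $\tilde S=A_h[x_0,\dots,x_{p-1}]$, with $C_p$ permuting the variables cyclically. Put $S=\tilde S/(\sum x_i)$ and $\nu=\prod x_i$. There is an equivariant graded map $S[\nu^{-1}]\to P_*$ sending $x_i$ to $\sigma^ix$. Let $S_0$ be the degree zero part of $S[\nu^{-1}]$, and let $\mathfrak n\subset S_0$ be the maximal ideal generated by $p$ and the elements $x_i/x_0-1$. The ring $S_0$ is regular of dimension $p-1=h$ at $\mathfrak n$, with residue field $k_h$. By the claim, its completion at $\mathfrak n$ surjects onto $E_0$, and so is isomorphic to $E_0$. Thus $P_*=E_0\otimes_{S_0}S[\nu^{-1}]$.

The monomials form a permutation basis of $\tilde S$, in which the fixed elements are the powers of $\nu$. So $\hat H^*(C_p;\tilde S)=k_h[\nu,z^{\pm1}]$. The element $\sum x_i$ is a nonzerodivisor and a trace, and so acts as zero on Tate cohomology. The long exact sequence now gives
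\[\hat H^{\mathrm{even}}(C_p;S[\nu^{-1}])=k_h[\nu^{\pm1},z^{\pm1}].\]
In particular $\hat H^0(C_p;S_0)=k_h$ is the residue field of $S_0^{C_p}$ at the point under $\mathfrak n$. The ring $S_0$ is finite over the Noetherian ring $S_0^{C_p}$, and $\mathfrak n$ is the only prime over that point. So completion at $\mathfrak n$ is a flat base change over $S_0^{C_p}$ which does not change these Tate cohomology groups. This proves the formula.

Finally, reduce modulo $\m$. The cocycle $t_1$ becomes the nonzero homomorphism $\sigma^i\mapsto ix$. The cocycle $b$ becomes $x^p$ times the cocycle $((i+j)^p-i^p-j^p)/p$, which classifies the nonsplit extension $\Z/p^2$. So both classes restrict nontrivially. Every nonzero homogeneous element of $k_h[\nu^{\pm1},z^{\pm1}]$ is a unit, and this applies to $[b]$.
\end{proof}

The next lemma is the one place where the sphere behaves differently from every other realization.

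\begin{lemma}\label{lem:period}
Suppose that $\alpha_1$ maps to zero in $\pi_*R$, and let $C_p$ act trivially on $R$. Then some $\theta\in\pi_{2p-2}R^{tC_p}$ maps to $z^{1-p}$ in $\pi_{2p-2}(HA)^{tC_p}=(A/p)z^{1-p}$.
\end{lemma}
\begin{proof}
Let $C=S^0\cup_{\alpha_1}e^{2p-2}$, and extend the unit of $R$ to a map $f\colon C\to R$. Let $\varphi,\mathrm{can}\colon R\to R^{tC_p}$ be the Tate-valued Frobenius and the canonical map. Both are unital, so $\varphi f-\mathrm{can}\,f$ is null on the bottom cell. It therefore factors through the top cell as a class $\theta\in\pi_{2p-2}R^{tC_p}$.

The composite $C\to R\to Hk$ comes from the generator $g\in H^0(C;\F_p)$. By naturality and Proposition~\ref{prop:frob}, the map $\varphi g-\mathrm{can}\,g\colon C\to(Hk)^{tC_p}$ has $\pm P^1g$ as one of its components (read $Sq^2g$ if $p=2$). This is nonzero, because $P^1$ detects $\alpha_1$. So $\theta$ has nonzero image in $\pi_{2p-2}(Hk)^{tC_p}=kz^{1-p}$. Its image in $(A/p)z^{1-p}$ is then a unit multiple of $z^{1-p}$, and we rescale $\theta$ by a unit of $\pi_0R=A$.
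\end{proof}

\begin{theorem}\label{thm:tate}
Suppose that $\alpha_1$ maps to zero in $\pi_*R$. In cases (U) and (C), $E^{tC_p}\neq0$. In case (U), $\beta^A$ is not nilpotent.
\end{theorem}
\begin{proof}
We use the Tate spectral sequence of $P$ (Proposition~\ref{prop:ss}). First we list some permanent cycles.

\begin{itemize}
\item The map $R\to\tau_{\geq0}P$ and Lemma~\ref{lem:period} show that $z^{1-p}$ and the elements of $A$ are permanent cycles.
\item By Lemma~\ref{lem:low} and Proposition~\ref{prop:E}(2), so are $[t_1]$ and $[b]$.
\item So is $z^{(p-1)(q-1)}N(x)$. To see this, put $m=q-1$, and let $\rho=1\oplus\bar\rho$ be the complex regular representation of $C_p$. Since $P$ is an $E_\infty$-ring with $C_p$-action, the map $x\colon S^{2m}\to P$ gives an equivariant map
\[S^{m\rho}=(S^{2m})^{\otimes p}\longrightarrow P^{\otimes p}\longrightarrow P\]
with underlying class $N(x)$. It lifts to $\tau_{\geq2mp}P$. Its restriction along the diagonal $S^{2m}\to S^{m\rho}$ is a class in $\pi_{2m}(\tau_{\geq2mp}P)^{hC_p}$. The image of this class in $H^{2m(p-1)}(C_p;P_{2mp})$ is $N(x)$ times the Euler class of $m\bar\rho$, and that Euler class is $\pm z^{m(p-1)}$.
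\end{itemize}

We now show that every class of even cohomological degree is a permanent cycle. Suppose that the differentials before $d_r$ vanish on such classes. Then $d_r$ restricts to a derivation on a quotient of the ring $\bar A[N(x)^{\pm1},z^{\pm1}]$ of Lemma~\ref{lem:tate}. It vanishes on $\bar A$, which is a perfect field in case (U) and a quotient of $A$ in case (C). It vanishes on $z^{1-p}$, and hence on $z$, because $1-p$ is invertible. It vanishes on $z^{(p-1)(q-1)}N(x)$, and hence on $N(x)$. This completes the induction.

Every nonzero differential changes the parity of the cohomological degree. So no nonzero class of odd cohomological degree is ever a boundary. By Lemma~\ref{lem:tate}, the permanent cycle $[t_1]$ is therefore nonzero on every page. In particular no page is the zero ring, and so $1$ is never a boundary. By Proposition~\ref{prop:ss}, $P^{tC_p}\neq0$. As $P$ is an equivariant retract of $E$, also $E^{tC_p}\neq0$.

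In case (U), the image of $\beta^A$ in $\pi_*P^{tC_p}$ lifts to a class in the filtration which is represented by $[b]$. If $(\beta^A)^n=0$, then $[b]^n$ is a boundary on some page. But $[b]$ is a unit, and its inverse is a permanent cycle. So $1$ would be a boundary, a contradiction.
\end{proof}

\begin{remark}
The connectivity of $R$ was used to make $[t_1]$ a permanent cycle, and this input cannot be dropped. Let $\mathbb T\subset SU(2)$ be a maximal torus, with normalizer $W$. The $E_\infty$-ring $P'=(H\Z_2)^{B\mathbb T}[c_1^{-1}]$ has an action of $W/\mathbb T=C_2$. Its homotopy is $\Z_2[c_1^{\pm1}]$, with $\sigma c_1=-c_1$, just as in case (C) for $A=\Z_2$. Also $\eta=0$ in $P'$. But $H^4(BW;\Z)$ is torsion-free, so $z^2=0$ there, and $(P')^{tC_2}=0$. In this example the odd class supports a $d_3$.
\end{remark}

\section{Failure of prenilpotence in positive characteristic.}\label{sec:charp}

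In this section $A$ has characteristic $p$ and $h=1$, so that $\G=\hat A^\times$ and $E_*=\hat A[u^{\pm1}]$. There are no elements of order $p$ in $\G$. We use instead that $\G$ contains copies of $\Z_p^n$ for every $n$.

Call $\gamma_1,\dots,\gamma_n\in1+\varpi\hat A$ {\em independent} if the homomorphism $\Z_p^n\to\G$ that they define is injective. For example, any finite set of elements $1+\varpi^i$ with $i$ prime to $p$ is independent. If the $\gamma_i$ are independent, so are the $\gamma_i^m$ for any $m\geq1$. Write $H_j\cong\Z^j$ for the subgroup generated by $\gamma_1,\dots,\gamma_j$. For an $R$-module $X$, put
\[Y(X)=(E\otimes_RX)/\varpi.\]
This is a spectrum with an action of $\G$, and it is an exact functor of $X$.

\begin{lemma}\label{lem:ghost}
Let $\gamma_1,\dots,\gamma_n$ be independent, and let $X$ be a $v_1^{-1}M$-module. For $1\leq j\leq n$, the map $Y(X)_{hH_{j-1}}\to Y(X)_{hH_j}$ is zero on homotopy groups.
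\end{lemma}
\begin{proof}
Put $B=v_1^{-1}L^A/\varpi^2$ and $B'=\colim_U(\pi_*M_U)/\varpi^2$. Thus $B'$ is a $\G$-torsor over $B$. The module $\pi_*(X/\varpi)$ is killed by $\varpi^2$, and Proposition~\ref{prop:E}(4) gives
\[G:=\pi_*Y(X)\cong B'\otimes_B\pi_*(X/\varpi).\]
We claim that $\gamma_j-1$ is surjective on $G^{H_{j-1}}$. This can be checked after the faithfully flat base change $B\to B'$. That base change turns $G$ into the module of locally constant functions from $\G$ to an $\F_p$-vector space, with the translation action. As a $\Z_p^n$-space, $\G$ is the product of $\Z_p^n$ with a profinite set. The $H_{j-1}$-invariant functions are those independent of the first $j-1$ coordinates, and $\gamma_j-1$ is the difference operator in the $j$th coordinate. A function of period $p^a$ in that coordinate is the difference of its partial sum function, which has period $p^{a+1}$. This proves the claim.

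Now $Y(X)_{hH_j}$ is the cofiber of $\gamma_j-1$ acting on $Y(X)_{hH_{j-1}}$. By the claim and induction on $j$, its homotopy is a shift of $G^{H_j}$, and the map into it is zero on homotopy groups.
\end{proof}

\begin{theorem}\label{thm:charp}
If $A$ has characteristic $p$, then $R$ is not prenilpotent at height one.
\end{theorem}
\begin{proof}
Suppose that $R\to X$ exhibits prenilpotence. Then $X$ is a retract of a module with a filtration, of some finite length $n$, whose quotients are $v_1^{-1}M$-modules.

We claim that, for any independent $\gamma_1,\dots,\gamma_n$, the map $Y(X)\to Y(X)_{hH_n}$ is zero on homotopy groups. We may assume that $X$ itself has such a filtration. By Lemma~\ref{lem:ghost}, the image of a class in $\pi_*Y(X)_{hH_1}$ vanishes on the top quotient of the filtration, so it lifts to the next stage. Its image in the homotopy orbits for $H_2$ lifts one stage further, and so on. After $n$ steps it is zero. By Corollary~\ref{cor:acyclic}, $Y(X)\simeq Y(R)=E/\varpi$. Hence
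\begin{equation}\label{eq:zero}
\pi_0(E/\varpi)\longrightarrow\pi_0\bigl((E/\varpi)_{hH_n}\bigr)\quad\text{is zero}
\end{equation}
for every independent $n$-tuple.

Let $Z=\tau_{\geq-n}\tau_{\leq0}(E/\varpi)$. Since $BH_n$ is an $n$-dimensional torus, the map in \eqref{eq:zero} agrees with $\pi_0Z\to\pi_0Z_{hH_n}$. The spectrum $Z$ has finitely many nonzero homotopy groups, all finite, and so the same is true of the space $B\mathrm{Aut}(Z)$.

A map from a torus to such a space becomes nullhomotopic after composition with multiplication by a suitable $m\geq1$ on the torus. Indeed, one first kills the map on $\pi_1$. One then kills the finitely many successive obstructions, which lie in $H^i(BH_n;-)$ with finite constant coefficients, where multiplication by $m$ acts as $m^i$.

So, after replacing each $\gamma_i$ by $\gamma_i^m$, the action of $H_n$ on $Z$ is trivial. Then $Z\to Z_{hH_n}$ is split injective. As $\pi_0Z=k\neq0$, this contradicts \eqref{eq:zero}.
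\end{proof}

\section{Conclusions.}\label{sec:concl}

\begin{theorem}\label{thm:local}{\bf (Uniqueness of the sphere, local case.)}
Let $A$ be a discrete valuation ring with finite residue field of characteristic $p$. Let $R\to M$ be a realization of $\M_A$ which is not spherical.
\begin{enumerate}
\item If $p$ is a uniformizer of $A$, then $\beta^A\in\pi_*R$ is not nilpotent, and $R$ is not prenilpotent at height $p-1$.
\item If $A$ has characteristic zero and $\hat A$ contains a primitive $p$th root of unity, then $R$ is not prenilpotent at height one.
\item If $A$ has characteristic $p$, then $R$ is not prenilpotent at height one.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first two cases, Theorem~\ref{thm:alpha} shows that $\alpha_1$ vanishes in $R$. Now apply Theorem~\ref{thm:tate} and Corollary~\ref{cor:tatezero}. The third case is Theorem~\ref{thm:charp}.
\end{proof}

\begin{theorem}\label{thm:number}{\bf (Uniqueness of the sphere, number field case.)}
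Let $K$ be a number field, let $N\geq1$, and let $A=\mathcal{O}_K[1/N]$. Let $R\to M$ be a realization of $\M_A$ which satisfies either nilpotence or prenilpotence. Then $K=\Q$, and the unit $\Sph[1/N]\to R$ is an equivalence of $E_\infty$-rings.
\end{theorem}
\begin{proof}
Both properties pass to the localization at each maximal ideal $\p$ of $A$. If $\p$ is unramified over $\Q$, then Theorem~\ref{thm:local}(1) shows that $R_\p\to M_\p$ is spherical. In particular the completion of $A$ at $\p$ is $\Z_p$. So all but finitely many rational primes split completely in $K$. By the Chebotarev density theorem, $K=\Q$.

Now every maximal ideal of $A=\Z[1/N]$ is unramified. So $\Sph[1/N]\to R$ is an isomorphism on $\pi_0$, and on the higher homotopy groups after localizing at any maximal ideal of $A$. It is therefore an equivalence.
\end{proof}

\begin{theorem}\label{thm:function}{\bf (Nonexistence, function field case.)}
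Let $A$ be the coordinate ring of a smooth affine curve over a finite field, and let $R\to M$ be a realization of $\M_A$. Then $R_\p$ fails to be prenilpotent at height one, for every maximal ideal $\p$ of $A$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:local}(3) to $A_\p$.
\end{proof}

\begin{corollary}
Let $\mathcal C$ be a presentably symmetric monoidal stable $\infty$-category whose unit $\mathbf 1$ is a compact generator, with $\pi_i\mathbf 1=0$ for $i<0$. Suppose that $\mathcal C$ contains a commutative algebra $M$ with $\pi_0\mathbf 1\cong\pi_0M$, whose Hopf algebroid is that of formal $\mathcal{O}_K$-modules for a number field $K$. If all elements of positive degree in $\pi_*\mathbf 1$ are nilpotent, then $K=\Q$, and $\mathcal C$ is equivalent to the symmetric monoidal $\infty$-category of spectra.
\end{corollary}
\begin{proof}
By \cite[Proposition 7.1.2.7]{HA}, $\mathcal C$ is the symmetric monoidal $\infty$-category of modules over the $E_\infty$-ring $R=\mathrm{End}(\mathbf 1)$. Then $R\to M$ is a realization, and Theorem~\ref{thm:number} applies.
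\end{proof}

\section{Appendix on the Tate construction.}

For a spectrum $X$ with an action of $C_p$, the Tate construction $X^{tC_p}$ is the cofiber of the norm map $X_{hC_p}\to X^{hC_p}$. It is an exact and lax symmetric monoidal functor, and $X^{tC_p}\simeq\colim_n(\tau_{\geq-n}X)^{tC_p}$ \cite[Theorem I.3.1 and Lemma I.2.6]{NS}. These facts give the following.

\begin{prop}\label{prop:ss}
Let $P$ be an even $E_\infty$-ring with an action of $C_p$. The filtered ring $(\tau_{\geq2w}P)^{tC_p}$ has a multiplicative spectral sequence with
\[E_2^{s,t}=\hat H^s(C_p;\pi_tP),\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1},\]
and $d_r=0$ for even $r$. A class in $E_2^{s,2w}$ which lifts to $\pi_*(\tau_{\geq2w}P)^{tC_p}$ is a permanent cycle. If the lift maps to zero in $\pi_*P^{tC_p}$, then the class is a boundary on some page.
\end{prop}

\begin{prop}\label{prop:trace}
Let $P$ be an $E_\infty$-ring with an action of $C_p$. If $\sum_i\sigma^ia=1$ for some $a\in\pi_0P$, then $P^{tC_p}=0$.
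\end{prop}
\begin{proof}
The transfer of $a$ is an element of $\pi_0P^{hC_p}$ whose image in $\pi_0P$ is $1$. So it is invertible. It maps to zero in $\pi_0P^{tC_p}$.
\end{proof}

\begin{prop}\label{prop:frob}
Let $B$ be an $E_\infty$-ring with trivial $C_p$-action. There are two natural $E_\infty$-maps $B\to B^{tC_p}$: the canonical map $\mathrm{can}$, and the Tate-valued Frobenius $\varphi$.
\begin{enumerate}
\item If $B=HA$ is discrete, then $\pi_0\varphi\colon A\to A/p$ is $a\mapsto a^p$.
\item Split $(H\F_p)^{tC_p}\simeq\prod_{n\in\Z}\Sigma^nH\F_p$ as a module via $\mathrm{can}$. Then the component of $\varphi$ in $\Sigma^{2p-2}H\F_p$ is $\pm P^1$ if $p$ is odd, and $Sq^2$ if $p=2$.
\item If $B$ is complex oriented and $\pi_*B$ is $p$-torsion-free, then $\pi_*B^{tC_p}$ is the graded Laurent series ring $\pi_*B((T))$, with $|T|=-2$, modulo the $p$-series $[p](T)$.
\end{enumerate}
\end{prop}
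\begin{proof}
For the Frobenius and the first two statements, see \cite[Section IV.1]{NS}, in particular Theorem IV.1.15 there. The third statement follows from the Gysin sequence of $BC_p\to\mathbb{CP}^\infty$ by inverting the Euler class $T$.
\end{proof}

\end{document}
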